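\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\Sg{{\mathbb S}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cW{{\mathcal W}}
\renewcommand\geq{\geqslant}
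\renewcommand\leq{\leqslant}

\title[Descartes' rule of phases]{Descartes' rule of phases, non-crossing matchings, and roots of complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the multiplicities of roots over the phase hyperfield in terms of shortest non-crossing matchings. This extends a theorem of Baker and Lorscheid from signs to phases. We prove that it gives the optimal bound for the number of positive roots of a complex polynomial in terms of the sequence of arguments of its nonzero coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\in\CC[T]$ be a polynomial of which we know only the \emph{phases} $a/|a|$ of the nonzero coefficients $a$, listed in order. How many positive real roots can $p$ have? If the phases are real, the answer is given by \emph{Descartes' rule of signs}: it is the number of sign changes in the list. In general one can apply Descartes' rule to the real part of $up$, for the most favourable $u\in\CC^\times$. But this bound can be arbitrarily large for a list of phases that permits only one positive root.

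\medskip

Baker and Lorscheid \cite{BL} found a different source of bounds. They defined the multiplicity $\mult_a$ of a root $a$ of a polynomial over a hyperfield, and showed that it bounds the number of roots lying over $a$ of any lift to a field. For the sign hyperfield $\Sg=\RR/\RR_{>0}$ they proved that $\mult_1$ counts sign changes, and for the tropical hyperfield they recovered the Newton polygon.

\medskip

For the \emph{phase hyperfield} $\PP=\CC/\RR_{>0}$, the evidence has been discouraging. A quadratic polynomial over $\PP$ can have infinitely many roots \cite{BL}, and Liu \cite{Liu} gave a cubic whose multiplicity is attained by none of its lifts. To our knowledge, no general formula for multiplicities over $\PP$ was known.

\medskip

We give such a formula and show that it answers the opening question. Join consecutive phases by arcs of the unit circle and close up the resulting path. In units of $\pi$, and up to an additive constant, $\mult_1$ is the length of this path minus twice the length of a shortest \emph{non-crossing} matching of its turning points. For every list of phases, this number of positive roots is attained by a complex polynomial with suitable exponents. We also show that multiplicities over $\PP$ control the arguments of the remaining roots, and hence the number of roots in a sector.

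\subsection*{Content overview}
Section \ref{sec:statement} contains the results and a comparison with earlier work. In section \ref{sec:markov}, we express multiplicities through total positivity. The formula is proved as an upper bound in section \ref{sec:zigzags}, and as a lower bound in section \ref{sec:rational}, where we use the uniformization theorem. Section \ref{sec:extremal} constructs extremal polynomials, and section \ref{sec:arguments} treats the arguments of the roots. In section \ref{sec:limits}, we show that the classical bound is far from optimal, and that our bound ceases to be optimal if the exponents are prescribed or if $\CC$ is replaced by a larger field.

\section{Statement of the main results}\label{sec:statement}

\subsection*{The phase hyperfield}

Put $\ph(a)=a/|a|$ for $a\in\CC^\times$ and $\ph(0)=0$. The \emph{phase hyperfield} is the set $\PP=S^1\cup\{0\}$ with the multiplication of $\CC$ and the multi-valued addition
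\[
 a\boxplus b \ = \ \{\,\ph(\alpha a+\beta b)\mid \alpha,\beta\in\RR_{>0}\,\}.
\]
It contains the sign hyperfield $\Sg=\{0,\pm1\}$. Polynomials whose roots we count are always assumed to be nonzero. For $a\in\PP$ and polynomials $p=\sum_{j=0}^N c_jT^j$ and $q=\sum_{j=0}^{N-1}d_jT^j$ over $\PP$, the relation $p\in(T-a)q$ means that
\[
 c_j\in d_{j-1}\boxplus(-ad_j)\quad\text{for }j=0,\dotsc,N,\qquad\text{where }d_{-1}=d_N=0.
\]
Following \cite{BL}, the \emph{multiplicity} $\mult_a(p)$ is the largest $m$ for which there are polynomials $q_0=p,q_1,\dotsc,q_m$ with $q_{k-1}\in(T-a)q_k$ for $k=1,\dotsc,m$. Clearly $\mult_0(p)$ is the lowest exponent in $p$. For $a\neq0$, replacing $d_j$ by $a^{j+1}d_j$ shows that $\mult_a(p)=\mult_1(p(aT))$. It therefore suffices to study $a=1$.

For $p\in\CC[T]$, let $\ph(p)$ be the polynomial over $\PP$ obtained by applying $\ph$ to the coefficients, and let $Z(p)$ be the number of positive real roots of $p$, counted with multiplicity. If $p=(T-t)q$ with $t>0$, then $\ph(p)\in(T-1)\ph(q)$. This gives the following case of \cite[Proposition B]{BL}:
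\begin{equation}\label{eq:BL}
 Z(p)\ \leq\ \mult_1(\ph(p)).
\end{equation}

\subsection*{Phase changes}

The \emph{phase sequence} of a polynomial over $\CC$ or $\PP$ is the list $c=(c_0,\dotsc,c_n)$ of the phases of its nonzero coefficients, ordered by increasing exponent. We call $c$ \emph{collinear} if $c_j=\pm c_0$ for all $j$.

Suppose that $c$ is not collinear, and let $\epsilon\in\{\pm1\}$. Extend $c$ to all integer indices by $c_{j+n+1}=\epsilon c_j$, and write
\[
 c_j/c_{j-1}\ =\ e^{\pi i\eta_j\delta_j}\qquad\text{with}\qquad \delta_j\in[0,1],\quad \eta_j\in\{\pm1\}.
\]
This determines $\eta_j$ when $0<\delta_j<1$, which happens at least once in each period. The other signs are fixed by the rule
\begin{equation}\label{eq:ties}
 \eta_j=\eta_{j-1}\ \text{ if }\delta_j=0,\qquad\qquad \eta_j=-\eta_{j-1}\ \text{ if }\delta_j=1.
\end{equation}
Both $\delta_j$ and $\eta_j$ have period $n+1$. We call $j\in\ZZ/(n+1)\ZZ$ a \emph{peak} if $(\eta_j,\eta_{j+1})=(1,-1)$, a \emph{valley} if $(\eta_j,\eta_{j+1})=(-1,1)$, and a \emph{turning point} in either case.

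Place the indices around a circle in cyclic order. By a \emph{matching} we mean a partition of the turning points into pairs such that the corresponding chords do not cross. If there are no turning points, the empty matching is the only one. Peaks and valleys alternate, so each chord of a matching joins a peak $a$ to a valley $b$. Its \emph{length} is the number $\ell(a,b)\in(0,1]$ with
\[
 c_a/c_b\ =\ \pm e^{\pi i\ell(a,b)}.
\]

\begin{df}
If $c$ is not collinear, put
\[
 \sigma_\epsilon(c)\ =\ \sum_{j=0}^n\delta_j\ -\ 2\min_M\sum_{(a,b)\in M}\ell(a,b)\ -\ 1,
\]
where $M$ runs through the matchings. The \emph{number of phase changes} of $c$ is
\[
 \sigma(c)\ =\ \max\{\sigma_+(c),\sigma_-(c)\}.
\]
If $c$ is collinear, $\sigma(c)$ is the number of $j\in\{1,\dotsc,n\}$ with $c_j=-c_{j-1}$.
\end{df}

We will see that $\sigma_+(c)$ is an odd integer and $\sigma_-(c)$ an even one. The minimum can be computed in $O(n^3)$ steps by recursion over intervals, since the chord at the first point of an interval splits the remaining points into two intervals.

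\begin{ex}
Let $u=e^{\pi i/3}$ and $c=(1,-1,u,-u,u^2,-u^2)$. For $\epsilon=-1$, the numbers $\eta_j\delta_j$ for $j=1,\dotsc,6$ are $1,-\frac23,1,-\frac23,1,-\frac23$. The odd indices are peaks and the even ones are valleys. A shortest matching is drawn on the left. Each of its chords has length $\frac23$, so $\sigma_-(c)=5-4-1=0$. The chords on the right have length $\frac13$, but they cross.
\[
\begin{tikzpicture}[font=\footnotesize]
 \draw (0,0) circle (1.1);
 \draw[thick] (60:1.1)--(120:1.1) (180:1.1)--(240:1.1) (300:1.1)--(0:1.1);
 \foreach \k in {0,...,5} {\filldraw (60*\k:1.1) circle (1.5pt); \node at (60*\k:1.4) {$\k$};}
 \begin{scope}[xshift=5cm]
  \draw (0,0) circle (1.1);
  \draw[dashed] (60:1.1)--(240:1.1) (180:1.1)--(0:1.1) (300:1.1)--(120:1.1);
  \foreach \k in {0,...,5} {\filldraw (60*\k:1.1) circle (1.5pt); \node at (60*\k:1.4) {$\k$};}
 \end{scope}
\end{tikzpicture}
\]
For $\epsilon=1$, the numbers are $-1,-\frac23,1,-\frac23,1,\frac13$, with peaks $0,3$ and valleys $2,4$. Both matchings have total length $\frac43$, so $\sigma_+(c)=\frac{14}3-\frac83-1=1$. Hence $\sigma(c)=1$.
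\end{ex}

\subsection*{Multiplicities over the phase hyperfield and Descartes' rule of phases}

Our first theorem is proved in sections \ref{sec:markov} to \ref{sec:rational}. Its restriction to polynomials over $\Sg$ is \cite[Theorem C]{BL}.

\begin{thmA}\label{thm:mult}
If $p$ is a polynomial over $\PP$ with phase sequence $c$, then $\mult_1(p)=\sigma(c)$.
\end{thmA}

The second theorem, proved in section \ref{sec:extremal}, realizes this multiplicity over $\CC$.

\begin{thmA}\label{thm:sharp}
Let $c$ be a non-collinear phase sequence and $k$ an integer with $0\leq k\leq\sigma(c)$. Then some $p\in\CC[T]$ with phase sequence $c$ has exactly $k$ positive roots, all of them simple.
\end{thmA}

Together they answer the question from the introduction.

\begin{thm*}[Descartes' rule of phases]
The maximum of $Z(p)$ over all $p\in\CC[T]$ with phase sequence $c$ is $\sigma(c)$. If $c$ is not collinear, the values of $Z(p)$ are exactly $0,1,\dotsc,\sigma(c)$.
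\end{thm*}

\begin{proof}
We have $Z(p)\leq\sigma(c)$ by \eqref{eq:BL} and Theorem \ref{thm:mult}. For non-collinear $c$ the rest is Theorem \ref{thm:sharp}. For collinear $c$ it is the sharpness of the classical rule, for which see \cite{Grabiner}.
\end{proof}

The next statement, proved in section \ref{sec:limits}, compares $\sigma(c)$ with the bound obtained from real parts, and shows that Theorem \ref{thm:sharp} needs the freedom to choose the exponents.

\begin{propA}\label{prop:limits}
Let $m$ be an odd positive integer.
\begin{enumerate}
 \item There is a phase sequence $c$ with $3m+3$ terms such that $\sigma(c)=1$, although $(\re(uc_j))_j$ has at least $m$ sign changes for every $u\in\CC^\times$.
 \item There is a polynomial $q$ of degree $3m$ over $\PP$ such that $\mult_1(q)\geq m$, although $Z(p)\leq1$ for every $p\in\CC[T]$ with $\ph(p)=q$.
\end{enumerate}
\end{propA}

We do not determine the maximum of $Z(p)$ when both the phases and the exponents are prescribed.

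\subsection*{Arguments of roots and sectors}

For $p\in\CC[T]$, define
\[
 \Delta(p)\ =\ \sum_\zeta\Big(1-\frac{\arg\zeta}{\pi}\Big),
\]
where $\zeta$ runs, with multiplicity, through the roots of $p$ outside $[0,\infty)$, and $0<\arg\zeta<2\pi$. The following theorem is proved in section \ref{sec:arguments}.

\begin{thmA}\label{thm:arg}
If $p\in\CC[T]$ has phase sequence $c$, then
\[
 Z(p)+|\Delta(p)|\ \leq\ \sigma(c)+1.
\]
If $c$ is not collinear, then $\Delta$ takes exactly $\sigma(c)+1$ values on the polynomials with phase sequence $c$ and without positive roots.
\end{thmA}

\begin{thm*}[Sector rule]
Let $p\in\CC[T]$ with $p(0)\neq0$, let $q=\ph(p)$, and let $\alpha<\beta<\alpha+2\pi$. The number $R$ of roots of $p$ in the sector $\alpha<\arg\zeta<\beta$, or in its closure, satisfies
\[
 \Big|\,R-\frac{\beta-\alpha}{2\pi}\deg p\,\Big|\ \leq\ 1+\frac{\mult_{e^{i\alpha}}(q)+\mult_{e^{i\beta}}(q)}2.
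\]
\end{thm*}

\begin{proof}
Put $p_\theta(T)=p(e^{i\theta}T)$. A root of $p$ contributes $\chi-(\beta-\alpha)/\pi$ to $\Delta(p_\alpha)-\Delta(p_\beta)$, where $\chi$ is $2$ inside the sector, $1$ on its boundary and $0$ outside. Hence
\[
 2R-\frac{\beta-\alpha}{\pi}\deg p\ =\ \Delta(p_\alpha)-\Delta(p_\beta)\pm\big(Z(p_\alpha)+Z(p_\beta)\big),
\]
with the plus sign for the closed sector. Now apply Theorems \ref{thm:arg} and \ref{thm:mult} to $p_\alpha$ and $p_\beta$.
\end{proof}

\subsubsection*{Short historical account}

Extensions of Descartes' rule to the complex domain go back to Obreschkoff \cite{Obreschkoff} and Schoenberg \cite{Schoenberg}. The classical estimates for sectors combine the argument principle with sign changes of real sequences formed from the coefficients; see \cite[\S41]{Marden}. The sector rule above follows this pattern, with phase changes in place of sign changes.

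After \cite{BL}, multiplicities were computed for signed tropical numbers by Gunn \cite{Gunn19} and by Akian, Gaubert and Tavakolipour \cite{AGT}. Gunn \cite[Theorems A and B]{Gunn22} reduced multiplicities over a tropical extension of any hyperfield $F$ to multiplicities of initial forms over $F$, so Theorem \ref{thm:mult} also computes them for the tropical extensions of $\PP$. Gross and Gunn \cite{GG} studied linear factors in several variables, and the gap between multiplicities and their realizations over fields. The closest earlier work is that of Liu \cite[section 2.3]{Liu}, who showed that for cubics over $\PP$ the multiplicities $0$, $1$ and $3$ are attained by lifts, while the multiplicity $2$ need not be. Proposition \ref{prop:limits}(2) strengthens this counterexample.

\subsection*{Relation to total positivity and real rational functions}

By Proposition \ref{prop:markov} below, $\mult_1$ measures how large a totally positive subspace can be orthogonal to a given real plane. Galashin observed, in the setting of Grassmann polytopes, that the existence of such a subspace is not guaranteed by the sign changes of the vectors in the plane; see \cite[section 9]{KW}. The strategy of section \ref{sec:zigzags} is to find an invariant of planar configurations that is monotone under positive elementary operations. Saldanha, Shapiro and Shapiro \cite{SSS} used this strategy, with a different invariant, to bound the number of zeros of Wronskians.

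The construction of a rational function from a weighted chord diagram in section \ref{sec:rational} is taken from the theory of nets of Eremenko and Gabrielov \cite[section 3]{EG} and of gardens of Natanzon, Shapiro and Vainshtein \cite{NSV}. What is new here is that the smallest degree obtained in this way computes the multiplicity, and that the rational function can be converted into an extremal polynomial.

\section{Multiplicities and total positivity}\label{sec:markov}

In this section we replace the chains in the definition of $\mult_1$ by a system of linear equations.

\begin{lemma}\label{lem:lift}
Let $p=\sum_{j=0}^Nc_jT^j$ and $q=\sum_{j=0}^{N-1}d_jT^j$ be polynomials over $\PP$. Then $p\in(T-1)q$ if and only if there are complex numbers $a_j$ and $b_j$ with phases $c_j$ and $d_j$ such that
\begin{equation}\label{eq:difference}
 a_j=b_{j-1}-b_j\quad\text{for }j=0,\dotsc,N,\qquad\text{where }b_{-1}=b_N=0.
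\end{equation}
\end{lemma}

\begin{proof}
If $p\in(T-1)q$, then $c_j=\ph(d_{j-1}-\gamma_jd_j)$ with $\gamma_j>0$, and we take $b_j=\gamma_0\dotsm\gamma_jd_j$. The converse is clear.
\end{proof}

We call a real $m\times N$ matrix with $0\leq m\leq N$ a \emph{Markov matrix} if, for each $r\leq m$, all $r\times r$ minors in its first $r$ rows are positive. By Fekete's lemma \cite[Lemma 2.1]{Pinkus} and induction on $r$, it suffices to check this for minors in consecutive columns. The Vandermonde matrix $(x_j^k)_{0\leq k<m,\,1\leq j\leq N}$ with $x_1<\dotsb<x_N$ is an example.

For a nonzero vector $a\in\CC^N$, let $\mu(a)$ be the largest $m$ such that $Ua=0$ for some Markov matrix $U$ with $m$ rows. Every smaller number of rows is then possible too. Columns can be rescaled by positive numbers, so $\mu(a)$ depends only on the phases of the entries of $a$.

\begin{prop}\label{prop:markov}
If $p=\sum_{j=0}^Nc_jT^j$ has degree $N$ over $\PP$, then $\mult_1(p)=\mu(c_0,\dotsc,c_N)$.
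\end{prop}

\begin{proof}
Let $U=(u_{k,j})$ be an $m\times(N+1)$ matrix whose first row consists of ones, and define the $(m-1)\times N$ matrix $U'$ by $u'_{k,j}=u_{k+1,j+1}-u_{k+1,j}$. Every matrix of this size arises as some $U'$. The minor of $U$ in the first $r$ rows and the columns $j,\dotsc,j+r-1$ equals the minor of $U'$ in the first $r-1$ rows and the columns $j,\dotsc,j+r-2$. Thus $U$ is a Markov matrix if and only if $U'$ is. If $a$ and $b$ satisfy \eqref{eq:difference}, summation by parts gives $Ua=(0,U'b)$.

We show by induction on $m$ that $\mult_1(p)\geq m$ if and only if $\mu(c_0,\dotsc,c_N)\geq m$. This is trivial for $m=0$. If $\mult_1(p)\geq m\geq1$, choose $q$ with $p\in(T-1)q$ and $\mult_1(q)\geq m-1$, and choose $a$ and $b$ as in Lemma \ref{lem:lift}. By induction, $U'b=0$ for a Markov matrix $U'$ with $m-1$ rows, and then $Ua=0$.

Conversely, let $\mu(c_0,\dotsc,c_N)\geq m\geq1$. Rescaling columns, we find a vector $a$ with phases $c_j$ and a Markov matrix $U$ with $m$ rows and first row $(1,\dotsc,1)$ such that $Ua=0$. Then $b_j=-(a_0+\dotsb+a_j)$ satisfies \eqref{eq:difference} and $U'b=0$. So $q=\sum\ph(b_j)T^j$ satisfies $p\in(T-1)q$, and $\mult_1(q)\geq m-1$ by induction.
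\end{proof}

\begin{lemma}\label{lem:gaps}
Let $p$ be a polynomial over $\PP$ with phase sequence $c=(c_0,\dotsc,c_n)$.
\begin{enumerate}
 \item We have $\mult_1(p)\leq\mu(c)$.
 \item Suppose that $m\leq n$ and that $\sum_ja_jx_j^k=0$ for $0\leq k<m$, where $\ph(a_j)=c_j$ and $x_0<\dotsb<x_n$ are real. Then $\mult_1(p)\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:markov}. For (1), take a Markov matrix with $m$ rows that annihilates the coefficient vector of $p$, and delete the columns belonging to zero coefficients. More than $m$ columns remain, since any $m$ columns are independent. For (2), insert an additional node for each zero coefficient, respecting the order, and take the Vandermonde matrix.
\end{proof}

\begin{lemma}\label{lem:open}
If the entries of $a\in\CC^N$ span $\CC$ over $\RR$, then $\mu(a')\geq\mu(a)$ for all $a'$ close to $a$.
\end{lemma}

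\begin{proof}
The vectors $\re a$ and $\im a$ are linearly independent. Hence $a'=Aa$ for a real matrix $A$ close to the identity. If $U$ is a Markov matrix with $Ua=0$, then $UA^{-1}$ is a Markov matrix that annihilates $a'$.
\end{proof}

\section{Zigzags and the upper bound}\label{sec:zigzags}

This section proves that $\mu(c)\leq\sigma(c)$ for non-collinear $c$. After alternating the signs, multiplication by $T-1$ cuts off the corners of a polygon, and we show that this cannot increase the number $n-\sigma(c)$.

A \emph{zigzag} is a cyclic sequence of $N\geq1$ \emph{steps}. The $j$-th step leads from the vertex $j-1$ to the vertex $j$ and consists of a sign $\eta_j$ and a length $\lambda_j\geq0$. We write $s_j=\eta_j\lambda_j$ and require that $\kappa=s_1+\dotsb+s_N$ is an integer. Note that a step of length zero still has a sign. Peaks, valleys and matchings are defined from the signs as before. Choose real \emph{heights} $h_j$, for $j\in\ZZ$, with $h_j-h_{j-1}=s_j$. Modulo $\ZZ$ they have period $N$. Let $\langle x\rangle$ be the representative of $x+\ZZ$ in $(0,1]$, and put
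\[
 \deg(s,M)\ =\ \sum_{j=1}^N\lambda_j+2\sum_{(a,b)\in M}\langle h_b-h_a\rangle,\qquad\quad \deg s\ =\ \min_M\,\deg(s,M).
\]
Here, as always, $a$ is the peak and $b$ the valley. The degree does not change if we reverse all signs, or if we subdivide a step into steps of the same sign.

Given a non-collinear phase sequence $c$ and a sign $\epsilon$, the \emph{zigzag of $(c,\epsilon)$} has $N=n+1$ steps, with the signs $\eta_j$ of section \ref{sec:statement} and the lengths $\lambda_j=1-\delta_j$. The numbers $z_j=(-1)^j\,\overline{c_j}$ satisfy $z_j/z_{j-1}=e^{\pi is_j}$. Thus we can choose the heights so that
\begin{equation}\label{eq:z}
 z_j=e^{\pi ih_j},\qquad\text{and we have}\qquad (-1)^\kappa=(-1)^{n+1}\epsilon.
\end{equation}
It follows that $\ell(a,b)=\langle h_b-h_a\rangle$, and therefore
\begin{equation}\label{eq:degree}
 \deg s\ =\ n-\sigma_\epsilon(c).
\end{equation}

\begin{lemma}\label{lem:basic}
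Let $s$ be a zigzag, with vertices represented by $1,\dotsc,N$. Then
\begin{equation}\label{eq:floor}
 \deg(s,M)\ =\ \eta_1\kappa+2\sum_{(a,b)\in M}\big(\lfloor h_a-h_b\rfloor+1\big).
\end{equation}
If $\lambda_j<1$ for all $j$, then $\deg s\leq N$.
\end{lemma}

\begin{proof}
Summation by parts gives $\sum\lambda_j=\eta_1\kappa+\sum_{j=1}^N(\eta_j-\eta_{j+1})h_j$. Together with $x+\langle-x\rangle=\lfloor x\rfloor+1$, this proves \eqref{eq:floor}.

The second claim is clear if there are no turning points. Otherwise the turning points divide $s$ into ascending and descending runs. One matching joins the two ends of each ascending run, and another one joins the two ends of each descending run. The average of their degrees is the sum of $L+\langle-L\rangle=\lfloor L\rfloor+1$ over all runs, where $L$ is the length of the run. Finally, $\lfloor L\rfloor+1$ is at most the number of steps in the run.
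\end{proof}

By \eqref{eq:z}, \eqref{eq:degree} and \eqref{eq:floor}, $\sigma_+(c)$ is an odd integer and $\sigma_-(c)$ is an even integer.

\begin{lemma}\label{lem:moves}
None of the following operations increases the degree of a zigzag:
\begin{enumerate}
 \item deleting a step of length zero, if $N\geq2$;
 \item replacing two consecutive steps with $s_j+s_{j+1}\neq0$ by their sum;
 \item replacing a step with $1<|s_j|<2$ by $s_j-2\sign(s_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we start from a matching of minimal degree.

(1) If the step has the same sign as one of its neighbours, the cyclic list of peaks and valleys and their heights are unchanged. Otherwise the ends of the step are a peak $a$ and a valley $b$ of equal height, and both disappear. If they are matched to each other, we remove their chord. If not, we replace the chords $(a,b')$ and $(a',b)$ by $(a',b')$. The path from $a'$ through $b$ and $a$ to $b'$ meets no other chord, so the new chord crosses none. The degree does not increase, because $\langle x+y\rangle\leq\langle x\rangle+\langle y\rangle$.

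(2) We may assume that the two steps have opposite signs and, by symmetry, that they meet in a peak. Shorten both by $t=\min\{\lambda_j,\lambda_{j+1}\}$. This lowers the peak by $t$ and leaves the other heights unchanged. The total length of the steps drops by $2t$. The chord at the peak grows by at most $t$, because $\langle x+t\rangle\leq\langle x\rangle+t$. Now delete the step of length zero, using (1).

(3) By symmetry, let $1<s_j<2$. Replace this step by three: an ascending step of length $0$, a descending step of length $2-s_j$, and an ascending step of length $0$. The old turning points keep their heights modulo $\ZZ$. There is a new peak and an adjacent new valley, which we join by a chord of length $\langle s_j-2\rangle=s_j-1$. Since $(2-s_j)+2(s_j-1)=s_j$, the degree of the matching is unchanged. Now delete the two steps of length zero.
\end{proof}

We call a phase sequence \emph{generic} if it has at least two terms and $c_j\neq\pm c_k$ for $0\leq j<k\leq n$. In this case, the steps of the zigzag of $(c,\epsilon)$ are the signed lengths, divided by $\pi$, of the shorter arcs between consecutive terms of the list $z_0,\dotsc,z_n,(-1)^{n+1}\epsilon z_0$.

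\begin{lemma}\label{lem:cut}
Let $c=(c_0,\dotsc,c_n)$ and $d=(d_0,\dotsc,d_{n-1})$ be generic, and suppose that $\sum c_jT^j\in(T-1)\sum d_jT^j$. Then $\sigma_\epsilon(c)\geq\sigma_{-\epsilon}(d)+1$.
\end{lemma}

\begin{proof}
Put $y_j=(-1)^{j+1}\overline{d_j}$ and $\omega=(-1)^{n+1}\epsilon$. The zigzags of $(d,-\epsilon)$ and $(c,\epsilon)$ are given by the shorter arcs in the lists
\[
 y_0,\dotsc,y_{n-1},\omega y_0\qquad\text{and}\qquad z_0,\dotsc,z_n,\omega z_0.
\]
The hypothesis says that $z_0=y_0$, that $z_n=y_{n-1}$, and that $z_j$ lies in the interior of the shorter arc from $y_{j-1}$ to $y_j$ for $0<j<n$. Subdivide the first zigzag at $z_1,\dotsc,z_{n-1}$. Then, for $j=1,\dotsc,n-2$, replace the two steps that meet at $y_j$ by their sum $t$. We have $|t|<2$ and $e^{\pi it}=z_{j+1}/z_j\neq\pm1$. If $|t|>1$, replace $t$ by $t-2\sign(t)$. The result is the second zigzag. By Lemma \ref{lem:moves} and \eqref{eq:degree}, $n-\sigma_\epsilon(c)\leq n-1-\sigma_{-\epsilon}(d)$.
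\end{proof}

The next lemma is the reason for the rule \eqref{eq:ties}.

\begin{lemma}\label{lem:generic}
Let $c$ be non-collinear and let $\epsilon\in\{\pm1\}$. There are generic sequences $c'$ arbitrarily close to $c$ with $\sigma_\epsilon(c')=\sigma_\epsilon(c)$. If $c$ is generic, then $\sigma_\epsilon$ is constant near $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:floor}, $\sigma_\epsilon$ is constant near any sequence whose zigzag satisfies
\begin{equation}\label{eq:regular}
 0<\lambda_j<1\ \text{ for all }j,\qquad h_a-h_b\notin\ZZ\ \text{ for all peaks $a$ and valleys $b$}.
\end{equation}
Generic sequences satisfy \eqref{eq:regular}, and they are dense. So it suffices to achieve \eqref{eq:regular} by a small perturbation that preserves $\sigma_\epsilon$.

Put $r_j=1$ if $\lambda_j<1$, and $r_j=r_{j-1}+1$ if $\lambda_j=1$. This defines a sequence of period $n+1$. For small $t>0$, replace $h_j$ by $h_j+t\eta_j/r_j$, and change $c$ accordingly by \eqref{eq:z}. If $\lambda_j=0$, then $\eta_{j-1}=-\eta_j$, and the new step is $\eta_jt(1/r_j+1/r_{j-1})$. If $\lambda_j=1$, then $\eta_{j-1}=\eta_j$, and the new step is $\eta_j(1-t/r_{j-1}+t/r_j)$. Hence all steps keep their signs and have lengths in $(0,1)$, so they form the zigzag of the perturbed sequence. Peaks move up and valleys move down. Thus each $h_a-h_b$ increases slightly, is no longer an integer, and keeps its integer part. By \eqref{eq:floor}, the degree is unchanged.
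\end{proof}

\begin{prop}\label{prop:upper}
Let $c$ be non-collinear, let $0\leq m\leq\mu(c)$, and put $\epsilon=(-1)^{m+1}$. Then $\sigma_\epsilon(c)\geq m$. In particular, $\mu(c)\leq\sigma(c)$.
\end{prop}

\begin{proof}
We use induction on $m$. By Lemmas \ref{lem:open} and \ref{lem:generic}, we may assume that $c$ is generic. For $m=0$, Lemma \ref{lem:basic} and \eqref{eq:degree} give $\sigma_-(c)\geq-1$, and $\sigma_-(c)$ is even.

Let $m\geq1$. By Proposition \ref{prop:markov} and Lemma \ref{lem:lift}, there are vectors $a$ and $b$ satisfying \eqref{eq:difference} such that $\ph(a_j)=c_j$ and $\mu(b)\geq m-1$. The entries of $b$ span $\CC$ over $\RR$, since those of $a$ do. Perturb $b$ so that its entries are nonzero and their phases form a generic sequence $d$, and redefine $a$ and $c$ by \eqref{eq:difference}. If the perturbation is small, then $\mu(d)\geq m-1$ by Lemma \ref{lem:open}, while $c$ remains generic with the same value of $\sigma_\epsilon$. Lemma \ref{lem:cut} and the inductive hypothesis give $\sigma_\epsilon(c)\geq\sigma_{-\epsilon}(d)+1\geq m$.
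\end{proof}

\section{Rational functions and the lower bound}\label{sec:rational}

To finish the proof of Theorem \ref{thm:mult}, we realize the degree of a zigzag as the degree of a rational function. For $w\in\CC[X]$, let $w^*$ be the polynomial with the complex conjugate coefficients.

\begin{prop}\label{prop:rational}
Let $c=(c_0,\dotsc,c_n)$ be non-collinear and put $D=n-\sigma(c)$. Then $D\geq1$, and there are a polynomial $w\in\CC[X]$ of degree $D$ and real numbers $x_0<\dotsb<x_n$ such that:
\begin{enumerate}
 \item $w$ and $w^*$ are coprime;
 \item $\ph(w(x_j))=(-1)^{n-j}c_j$ for $j=0,\dotsc,n$;
 \item the rational function $w/w^*$ is unramified at $x_0,\dotsc,x_n$ and $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Since we can replace $w$ by $(-1)^nw^*$, it is enough to achieve $\ph(w(x_j))=z_j$ in place of (2). By \eqref{eq:degree}, we can choose $\epsilon$ and a matching $M$ of the zigzag $s$ of $(c,\epsilon)$ with $\deg(s,M)=D$. Take heights as in \eqref{eq:z}, and fix $t>0$ with $2t<\ell(a,b)$ for all $(a,b)\in M$.

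\medskip\noindent\textbf{Step 1: a map on a graph.}
Define a continuous function $\phi:\RR\to\RR$ with $\phi(j)=h_j$ for $j\in\ZZ$ as follows. If $j$ is not a turning point, $\phi$ is affine on $[j,j+1]$. In this case $\lambda_{j+1}>0$ by \eqref{eq:ties}. If $j$ is a turning point, we put $\phi(j+\frac12)=h_j+\eta_jt$ and let $\phi$ be affine on both halves of $[j,j+1]$. Then no slope of $\phi$ is zero, and the slopes on both sides of an integer $j$ have the sign $\eta_j$. The local maxima of $\phi$ are the points $a+\frac12$ for peaks $a$, and the local minima are the points $b+\frac12$ for valleys $b$. The total variation of $\phi$ on $[0,n+1]$ is $\sum\lambda_j+4t|M|$.

Identify $\RR/(n+1)\ZZ$ with the boundary of a closed disc $B$. For each $(a,b)\in M$, draw a chord directed from $a+\frac12$ to $b+\frac12$. Direct the boundary arcs so that $\phi$ increases along them. On $\partial B$ put $f=e^{2\pi i\phi}$, which is well defined because $\kappa\in\ZZ$. Along the chord of $(a,b)$, let $f$ move counterclockwise on $S^1$, at constant speed, through the angle $2\pi(\ell(a,b)-2t)$. This is continuous, since
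\[
 (h_a+t)+(\ell(a,b)-2t)\ \equiv\ h_b-t\pmod\ZZ.
\]

The chords cut $B$ into closed convex faces. At a local maximum, both arcs enter and the chord leaves, and at a local minimum it is the other way around. Hence the boundary of each face $F$ is a directed cycle, and $f:\partial F\to S^1$ is a covering with some number $e_F\geq1$ of sheets. Each arc lies in one face and each chord in two, so
\[
 \sum_Fe_F\ =\ \sum_j\lambda_j+4t|M|+2\sum_{(a,b)\in M}(\ell(a,b)-2t)\ =\ D.
\]
In particular, $D\geq1$.

\medskip\noindent\textbf{Step 2: a branched covering.}
For each face, choose an orientation-preserving homeomorphism $\psi_F$ from $F$ to the closed unit disc such that $f=(\psi_F)^{\pm e_F}$ on $\partial F$, with the plus sign if $\partial F$ is directed counterclockwise. Extend $f$ to $F$ by this formula. Glue $B$ to a mirror copy along $\partial B$. This gives an oriented sphere $S$ with a reflection $\iota$, and we extend $f$ to a map $S\to\CC\cup\{\infty\}$ by
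\begin{equation}\label{eq:reflection}
 f\circ\iota\ =\ 1/\overline f.
\end{equation}
Two faces of $S$ that share an edge are mapped to opposite sides of $S^1$. For a chord, this holds because one face lies to its left and the other to its right. For an arc of $\partial B$, it holds by \eqref{eq:reflection}. So $f$ is a local homeomorphism at the interior points of all edges. At an endpoint of a chord four faces meet, and $f$ is locally equivalent to $\zeta\mapsto\zeta^2$. Thus $f$ is an orientation-preserving branched covering. Exactly one of $F$ and $\iota(F)$ is mapped onto the unit disc, so $f$ has degree $\sum e_F=D$.

\medskip\noindent\textbf{Step 3: uniformization.}
Give $S$ the complex structure that makes $f$ holomorphic. By the uniformization theorem, $S$ is the Riemann sphere, and $f$ is a rational function of degree $D$. By \eqref{eq:reflection}, the involution $\iota$ is antiholomorphic. As it has fixed points, it is complex conjugation in a suitable coordinate, and then $\partial B=\RR\cup\{\infty\}$. After a real M\"obius transformation, we may assume that the point $-\frac14\in\RR/(n+1)\ZZ$ has coordinate $\infty$, and that the points $0,\dotsc,n$ have coordinates $x_0<\dotsb<x_n$. None of these points is an endpoint of a chord, so $f$ is unramified at them.

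We have $|f(\infty)|=1$, and by \eqref{eq:reflection} the poles of $f$ are the conjugates of its zeros. Hence $f=w/w^*$ for a polynomial $w$ of degree $D$ that is coprime to $w^*$. On the real axis, which corresponds to the interval $(-\frac14,n+\frac34)$, we have $\ph(w)^2=f=e^{2\pi i\phi}$. By continuity, and after replacing $w$ by $-w$ if necessary, $\ph(w)=e^{\pi i\phi}$ there. In particular, $\ph(w(x_j))=z_j$.
\end{proof}

Keep the notation of the proposition, and put $m=\sigma(c)$. By Proposition \ref{prop:upper} we have $m\geq0$, so $D\leq n$. Let $\Pi=\prod_{j=0}^n(X-x_j)$. The formula
\[
 b(W)\ =\ \big(W(x_j)/\Pi'(x_j)\big)_{j=0,\dotsc,n}
\]
defines an isomorphism from the space $\CC[X]_{\leq n}$ of polynomials of degree at most $n$ to $\CC^{n+1}$. For $b=b(W)$, partial fractions give the expansion
\begin{equation}\label{eq:moments}
 \frac W\Pi\ =\ \sum_{j=0}^n\frac{b_j}{X-x_j}\ =\ \sum_{l\geq0}\nu_l(b)X^{-l-1},\qquad\text{where}\quad\nu_l(b)=\sum_{j=0}^nb_jx_j^l.
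\end{equation}
Put $a=b(w)$. Since $\Pi'(x_j)$ has the sign $(-1)^{n-j}$ and $\deg w=n-m$, we get
\begin{equation}\label{eq:a}
 \ph(a_j)=c_j,\qquad\nu_l(a)=0\ \text{ for }0\leq l<m,\qquad\nu_m(a)\neq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $c$ be non-collinear. Then $\mult_1(p)\leq\mu(c)\leq\sigma(c)$ by Lemma \ref{lem:gaps}(1) and Proposition \ref{prop:upper}, and $\mult_1(p)\geq\sigma(c)$ by \eqref{eq:a} and Lemma \ref{lem:gaps}(2).

If $c$ is collinear, we may divide by $c_0$ and assume that $p$ has coefficients in $\Sg$. By Lemma \ref{lem:lift}, every $q$ with $p\in(T-1)q$ then has coefficients in $\Sg$. So the multiplicities of $1$ over $\PP$ and over $\Sg$ agree. The latter is the number of sign changes by \cite[Theorem C]{BL}.
\end{proof}

\section{Extremal polynomials}\label{sec:extremal}

We turn to Theorem \ref{thm:sharp}. Let $c$ be non-collinear with $m=\sigma(c)\geq1$, and let $w$, $x=(x_0,\dotsc,x_n)$ and $a$ be as in section \ref{sec:rational}. For $y\in\RR^{n+1}$ and $b\in\CC^{n+1}$, put
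\[
 E_{y,b}(\xi)\ =\ \sum_{j=0}^nb_je^{y_j\xi}.
\]
Then $E_{x,b}=\sum_l\nu_l(b)\xi^l/l!$. By \eqref{eq:a}, the function $E=E_{x,a}$ has a zero of order $m$ at $0$. We have to split this zero into simple real zeros and make the exponents rational, without changing the phases.

For $r\in\RR_{>0}^{n+1}$, write $rc=(r_jc_j)_j$. For a real polynomial $g$ of degree less than $m$ with small coefficients, let $\Psi(y,r,g)\in\CC[\xi]_{<m}$ be the remainder of the entire function $E_{y,rc}$ on division by $G=\xi^m+g$. The map $\Psi$ is smooth, by Hermite's formula
\[
 \Psi(y,r,g)(\xi)\ =\ \frac1{2\pi i}\oint_{|\zeta|=1}\frac{E_{y,rc}(\zeta)}{G(\zeta)}\cdot\frac{G(\zeta)-G(\xi)}{\zeta-\xi}\,d\zeta.
\]
It vanishes at the point $P_0=(x,(|a_j|)_j,0)$.

\begin{lemma}\label{lem:submersion}
At $P_0$, the following real linear maps to $\CC[\xi]_{<m}$ are surjective:
\begin{enumerate}
 \item the differential of $\Psi$ with respect to $(y,r)$;
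 \item the differential of $\Psi$ with respect to $(r,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda(b)$ be the remainder of $E_{x,b}$ modulo $\xi^m$. The linear map $\Lambda:\CC^{n+1}\to\CC[\xi]_{<m}$ is surjective by Vandermonde's determinant. The differential of $\Psi$ with respect to $r$ has the image $\Lambda(L)$, where $L=\RR a_0\times\dotsb\times\RR a_n$.

(1) For $y$ close to $x$, define $A(y)\in\CC^{n+1}$ by $A_k(y)=w(y_k)/\prod_{l\neq k}(y_k-y_l)$. Then $A(x)=a$. By \eqref{eq:moments} for the nodes $y$, the function $E_{y,A(y)}$ is divisible by $\xi^m$ for all such $y$. Differentiation at $y=x$ gives
\[
 \partial\Psi/\partial y_j\ =\ -\Lambda(\partial A/\partial y_j).
\]
Modulo $L$, the vector $\partial A/\partial y_j$ is $a_jw'(x_j)/w(x_j)$ times the $j$-th unit vector. The logarithmic derivative of $w/w^*$ at $x_j$ is $2i\im(w'(x_j)/w(x_j))$, and it is nonzero by Proposition \ref{prop:rational}(3). So $L$ and the vectors $\partial A/\partial y_j$ span $\CC^{n+1}$ over $\RR$. This proves (1).

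(2) Let $\cW$ be the real vector space of those $W\in\CC[X]_{\leq n}$ for which $\Lambda(b(W))$ lies in the image of the differential. We must show that $\cW=\CC[X]_{\leq n}$. Put
\[
 J(W)\ =\ (Ww^*-W^*w)/2i\ \in\ \RR[X].
\]
If $J(W)$ vanishes at $x_0,\dotsc,x_n$, then $b(W)\in L$, and so $W\in\cW$. It therefore suffices to show that the polynomials in $J(\cW)$ take arbitrary real values at $x_0,\dotsc,x_n$. We will show that $J(\cW)$ contains $\RR[X]_{\leq n}$.

If $\deg W\leq D$, then $\Lambda(b(W))=0$ by \eqref{eq:moments}. Thus $\CC[X]_{\leq D}\subset\cW$. Since $w$ and $w^*$ are coprime, the kernel of $J$ on $\CC[X]_{\leq D}$ is $\RR w$. Counting dimensions, we find that $J(\CC[X]_{\leq D})=\RR[X]_{\leq2D}$.

Differentiating the identity $E=(\xi^m+g)Q_g+\Psi$, in which $Q_g$ is entire, we see that the differential of $\Psi$ with respect to $g$ sends $\xi^{m-k}$ to $-\xi^{-k}E$ modulo $\xi^m$. Hence, for $2\leq k\leq m$, there is a $W_k\in\cW$ with $\Lambda(b(W_k))\equiv\xi^{-k}E$ modulo $\xi^m$. This means that
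\[
 \nu_l(b(W_k))\ =\ \frac{l!}{(l+k)!}\,\nu_{l+k}(a)\qquad\text{for }0\leq l<m.
\]
Put $\beta=\nu_{m+1}(a)/\nu_m(a)$. Since $m-k+1<m$, we obtain from \eqref{eq:moments} and \eqref{eq:a} that
\begin{align*}
 \frac w\Pi\ &=\ \nu_m(a)\,X^{-m-1}\big(1+\beta X^{-1}+O(X^{-2})\big),\\
 \frac{W_k}\Pi\ &=\ \frac{(m-k)!}{m!}\,\nu_m(a)\,X^{k-m-1}\Big(1+\frac{m-k+1}{m+1}\,\beta X^{-1}+O(X^{-2})\Big).
\end{align*}
By the first line, $w/w^*$ is a constant multiple of $1+2i\im(\beta)X^{-1}+O(X^{-2})$. As $w/w^*$ is unramified at $\infty$, we conclude that $\im\beta\neq0$. Dividing the second line by the first gives
\[
 \frac{W_k}w\ =\ \frac{(m-k)!}{m!}\,X^k\Big(1-\frac{k\beta}{m+1}X^{-1}+O(X^{-2})\Big).
\]
On the real axis we have $J(W_k)=|w|^2\im(W_k/w)$, so $J(W_k)$ has degree exactly $2D+k-1$. Therefore $J(\cW)$ contains all real polynomials of degree at most $2D+m-1$. Finally, $2D+m-1=n+D-1\geq n$.
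\end{proof}

\begin{prop}\label{prop:extremal}
Let $c$ be non-collinear and $m=\sigma(c)$. There is a polynomial $p\in\CC[T]$ with phase sequence $c$ and $p(0)\neq0$ that has exactly $m$ positive roots, all simple, and has the following property. Assign to each of these roots one of three sets: the open upper half-plane, the open lower half-plane, or the positive axis. Then arbitrarily small changes of the moduli of the nonzero coefficients of $p$ move every one of these roots into its assigned set.
\end{prop}

\begin{proof}
For $m=0$, take $p=\sum c_jT^j$ and use \eqref{eq:BL} and Theorem \ref{thm:mult}. Let $m\geq1$. There are arbitrarily small $g$ for which $\xi^m+g$ has $m$ distinct real zeros. By Lemma \ref{lem:submersion}(1) and the implicit function theorem, $\Psi$ has a zero $P_1$ with such a $g$, as close to $P_0$ as we wish. We choose it so close that its exponents $y_j$ are increasing and that the differential with respect to $(r,g)$ is still surjective at $P_1$. A second application of the implicit function theorem gives a zero $P_2=(y,r,g)$ of $\Psi$ near $P_1$ that has all these properties and for which $y$ is rational.

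Let $\xi_1,\dotsc,\xi_m$ be the zeros of $\xi^m+g$, let $N$ be a positive common denominator of the $y_j$, and put
\[
 p\ =\ \sum_{j=0}^nr_jc_jT^{N(y_j-y_0)}.
\]
Then $p(e^{\xi/N})=e^{-y_0\xi}E_{y,rc}(\xi)$, so the $m$ distinct numbers $e^{\xi_k/N}$ are positive roots of $p$. By \eqref{eq:BL} and Theorem \ref{thm:mult}, they are simple and there are no others.

For $r'$ close to $r$, let $\xi_k(r')\in\CC$ be the zero of $E_{y,r'c}$ near $\xi_k$. It depends smoothly on $r'$. Near $P_2$, we may use the real zeros $u_1,\dotsc,u_m$ of the divisor $G$ as coordinates in place of $g$. The map $(r',u)\mapsto(E_{y,r'c}(u_k))_k$ is the product of an invertible Vandermonde matrix with the coefficient vector of $\Psi$. Since $\Psi(P_2)=0$, its differential at $P_2$ is onto $\CC^m$. The $k$-th component of this differential is $E_{y,rc}'(\xi_k)\,(du_k-d\xi_k)$. As the $du_k$ are real, the map $r'\mapsto(\im\xi_k(r'))_k\in\RR^m$ is a submersion at $r$. So its coordinates take all combinations of signs, including zero, arbitrarily close to $r$.
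\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Proposition \ref{prop:extremal}, keep $k$ roots on the positive axis and move $m-k$ roots off it. If the change is small, these roots remain simple, and the other roots of $p$ stay outside $[0,\infty)$.
\end{proof}

\section{Arguments of roots}\label{sec:arguments}

In this section we prove Theorem \ref{thm:arg}. Let $\zeta\notin[0,\infty)$. As $t$ runs through $(0,\infty)$, the principal argument of $t-\zeta$ moves continuously from $\arg\zeta-\pi$ to $0$. Hence, if $q\in\CC[T]$ has no positive roots, then $\pi\Delta(q)$ is the total increment of the argument of $q$ along the positive axis. In particular, if $q$ has phase sequence $(c_0,\dotsc,c_n)$, then
\begin{equation}\label{eq:coset}
 e^{\pi i\Delta(q)}\ =\ c_n/c_0.
\end{equation}

\begin{lemma}\label{lem:winding}
If $q\in\CC[T]$ has no positive roots, then $|\Delta(q)|\leq\mult_1(\ph(q))+1$.
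\end{lemma}

\begin{proof}
Let $m\geq1$ be an integer with $|\Delta(q)|>m$. We have to show that $\mult_1(\ph(q))\geq m$. After conjugating the coefficients if necessary, we have $\Delta(q)>m$. Choose $\delta<1$ with $m<(m+1)\delta<\Delta(q)$. By the intermediate value theorem, there are points $0<t_0<\dotsb<t_{m+1}$ such that the phases $d_k=\ph(q(t_k))$ satisfy $d_k/d_{k-1}=e^{\pi i\delta}$ for $k=1,\dotsc,m+1$.

For $\epsilon=(-1)^{m+1}$ we have $\epsilon d_0/d_{m+1}=e^{\pi i(m+1)(1-\delta)}$ and $0<(m+1)(1-\delta)<1$. So $(d,\epsilon)$ has no turning points, and $\sigma_\epsilon(d)=m$. By Theorem \ref{thm:mult} and Proposition \ref{prop:markov}, a Markov matrix $U$ with $m$ rows annihilates the vector $(q(t_k))_k$. This vector equals $Vb$, where $b$ is the coefficient vector of $q$ and $V=(t_k^j)$ with $0\leq k\leq m+1$ and $0\leq j\leq\deg q$. All minors of $V$ are positive, being generalized Vandermonde determinants; see \cite[Chapter 4]{Pinkus}. Also $m<\Delta(q)\leq\deg q$. By the Cauchy--Binet formula, $UV$ is a Markov matrix. It annihilates $b$, so Proposition \ref{prop:markov} finishes the proof.
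\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arg}]
Let $q$ be obtained from $p$ by dividing out all positive roots. Then $\Delta(q)=\Delta(p)$ and $\mult_1(\ph(p))\geq Z(p)+\mult_1(\ph(q))$. The inequality now follows from Lemma \ref{lem:winding} and Theorem \ref{thm:mult}.

Let $c$ be non-collinear, let $m=\sigma(c)$, and take $p$ as in Proposition \ref{prop:extremal}. Move $k$ of its positive roots slightly up and the other $m-k$ slightly down. The new polynomial has no positive roots, and its value of $\Delta$ is close to $\Delta(p)+2k-m$. This gives $m+1$ distinct values.

By \eqref{eq:coset} and the inequality just proved, all values lie in one coset of $2\ZZ$ and in the interval $[-m-1,m+1]$. Suppose that there are more than $m+1$ of them. Then there are polynomials $p_+$ and $p_-$ with phase sequence $c$ and without positive roots such that $\Delta(p_\pm)=\pm(m+1)$. In particular, $c_n=\pm c_0$. Put $\epsilon=(-1)^m$. By Lemma \ref{lem:generic}, there is a generic $c'$ close to $c$ with $\sigma_\epsilon(c')=\sigma_\epsilon(c)\leq m$. Rotate the coefficients of $p_+$ and $p_-$ so that their phase sequence becomes $c'$. By continuity and \eqref{eq:coset}, both values of $\Delta$ change by the same small amount, which is nonzero because $c'_n\neq\pm c'_0$. One of them therefore leaves $[-m-1,m+1]$. The first part of the theorem gives $\sigma(c')\geq m+1$, and so $\mu(c')\geq m+1$ by Theorem \ref{thm:mult} and Proposition \ref{prop:markov}. Now Proposition \ref{prop:upper} gives $\sigma_\epsilon(c')\geq m+1$, a contradiction.
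\end{proof}

\section{Real parts, prescribed exponents, and larger fields}\label{sec:limits}

It remains to prove Proposition \ref{prop:limits}. We will use the following observation. Suppose that $\sum a_jT^j$ has at least two positive roots, counted with multiplicity. After rescaling $T$, we may assume that two of them are $1$ and $t>0$. Then
\begin{equation}\label{eq:two}
 \sum a_j\ =\ \sum a_jy_j\ =\ 0
\end{equation}
for the increasing sequence $y_j=1+t+\dotsb+t^{j-1}$, where $y_0=0$. This includes the case $t=1$ of a double root.

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(1) Let $\zeta=e^{\pi i/6}$. Let $c$ consist of three consecutive blocks of $m+1$ terms, which alternate between $1$ and $\zeta^3$, between $\zeta^2$ and $\zeta^5$, and between $\zeta^4$ and $\zeta^7$, respectively. The intervals $(0,3)$, $(2,5)$ and $(4,7)$ cover $\RR/6\ZZ$. So every real line through $0$ strictly separates the two phases of some block, which gives at least $m$ sign changes. The origin is an interior point of the convex hull of the phases, so $\sigma(c)=\mu(c)\geq1$.

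Suppose that $\mu(c)\geq2$. Rescaling the columns of a Markov matrix, we obtain \eqref{eq:two} for some numbers $a_j$ with phases $c_j$ and some increasing real sequence $y_j$. After an affine change of the $y_j$, we may assume that they lie in $(-\infty,-1/\sqrt3)$, $(-1/\sqrt3,1/\sqrt3)$ and $(1/\sqrt3,\infty)$ on the three blocks. Put $v_j=e^{7\pi i/12}(1+iy_j)$. In units of $\pi/6$, the argument of $v_j$ lies in $(\frac12,\frac52)$, $(\frac52,\frac92)$ and $(\frac92,\frac{13}2)$, respectively. Hence $\re(a_j\overline{v_j})>0$ for all $j$. This contradicts \eqref{eq:two}.

(2) Put $c_j=\ph(1-2i(-1)^j)$ for $0\leq j\leq m$, and
\[
 q\ =\ \sum_{j=0}^mc_jT^j+\sum_{j=0}^mic_jT^{2m+j}.
\]
Let $\gamma=\arctan(2)/\pi\in(\frac14,\frac12)$. In units of $\pi$, the arguments of the coefficients alternate first between $-\gamma$ and $\gamma$, and then between $\frac12-\gamma$ and $\frac12+\gamma$. The phase sequence has $n=2m+1$. For $\epsilon=1$, its turning points are $1,\dotsc,n-1$, and
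\[
 \sum\delta_j\ =\ 4m\gamma+(2\gamma-\tfrac12)+(\tfrac32-2\gamma)\ =\ 4m\gamma+1.
\]
The matching that pairs $j$ with $n-j$ has $m$ chords, each of length $2\gamma-\frac12$. So $\mult_1(q)\geq m$ by Theorem \ref{thm:mult}.

Suppose that $p=\sum a_jT^j$ satisfies $\ph(p)=q$ and $Z(p)\geq2$. We may assume that \eqref{eq:two} holds with $y_j=1+\dotsb+t^{j-1}$. Put $u_j=y_{3m}-y_j$ and $v_j=\alpha y_j$, where $\alpha>0$ is chosen so that $v_m/u_m=\frac12$. The ratio $v_j/u_j$ increases with $j$. With $\tau=t^m$, we have
\[
 \frac{v_{2m}}{u_{2m}}\ =\ \frac{(1+\tau)^2}{\tau}\cdot\frac{v_m}{u_m}\ \geq\ 2.
\]
Thus $u_j\geq2v_j\geq0$ for $0\leq j\leq m$, where $a_j$ is a positive multiple of $1\pm2i$. Likewise $v_j\geq2u_j\geq0$ for $2m\leq j\leq3m$, where $a_j$ is a positive multiple of $\pm2+i$. It follows that $\re(a_j(u_j-iv_j))\geq0$ for all $j$, with strict inequality for $j=0$. This contradicts \eqref{eq:two}.
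\end{proof}

\begin{rem}
For any field $K\supset\RR$, the multiplicity of $1$ over the hyperfield $K/\RR_{>0}$ bounds the number of positive real roots of a polynomial over $K$. The fields $\RR$ and $\CC$ are the only ones for which this bound is always attained after a suitable choice of exponents.

Indeed, every other $K$ has dimension at least $3$ over $\RR$. Given real numbers $u_0<\dotsb<u_4$, we can therefore choose $c_0,\dotsc,c_4\in K^\times$ whose space of real linear relations is spanned by $(1,\dotsc,1)$ and $(u_0,\dotsc,u_4)$. The proof of Proposition \ref{prop:markov} applies to $K/\RR_{>0}$ without change, so the image of $\sum c_jT^j$ has $\mult_1\geq2$. Suppose that $\sum r_jc_jT^{e_j}$ has two positive roots, for some $r_j>0$ and integers $0\leq e_0<\dotsb<e_4$. By \eqref{eq:two}, the tuple $(u_j)_j$ is then projectively equivalent to $(1+t+\dotsb+t^{e_j-1})_j$ for some $t>0$. Such tuples lie on countably many curves in the two-dimensional moduli space of five points on the projective line. So for almost all $(u_j)_j$, no choice of exponents and moduli gives two positive roots.
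\end{rem}

\end{document}
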